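# Testing and Learning Probabilistic Processes up to Bisimulation Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic bisimilarity can be characterized by modal logic, by games, and by the experiments of Larsen and Skou, in which an observer copies a black box and presses its buttons. Logic and games also characterize the bisimulation metric. This paper determines what it costs to observe that metric by experiment.

Fix a discount $\gamma<1$ and let $h=\log(1/\varepsilon)/\log(1/\gamma)$. We show that an unknown process with $n$ hidden states can be learned to within distance $\varepsilon$ from $n^{O(1)}(\log n)^{(1+o(1))h}$ experiments. The same number suffices to estimate the distance between two such processes, or to test an arbitrary implementation against an $n$-state specification. The exponent is optimal, including its leading constant. With no bound on the number of states, the cost is a tower of exponentials of height about $h$, and distinguishing formulas need tower size as well. In contrast, a refereed form of the codensity game needs only $\Theta(\varepsilon^{-2})$ experiments.

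## I. Introduction

### A. Bisimilarity, Games and Experiments

A process equivalence is meant to identify the systems that an observer cannot tell apart. Larsen and Skou [2] justified probabilistic bisimilarity in these terms. Their observer may try an action, see whether it is accepted, and copy the hidden state at any time. Two states are bisimilar exactly when all such experiments have the same statistics [2], [4].

The *bisimulation metric* $d$ [3] refines bisimilarity. Komorida, Katsumata, Hu, Klin and Hasuo [1] describe it as indistinguishability under observations $k\colon X\to[0,1]$, and derive a game for it. Table I shows the labelled, discounted instance, with $E_{x,a}[k]$ denoting the expectation of $k$ over the $a$-successors of $x$. Duplicator (D) wins against Spoiler (S) from $(x,y,e)$ if and only if $d(x,y)\le e$.

**Table I. The Codensity Game for the Bisimulation Metric [1]**

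| position | player | possible moves |
|---|---|---|
| $(x,y,e)$ | S | $(a,k)$ with $\gamma\,\lvert E_{x,a}[k]-E_{y,a}[k]\rvert>e$ |
| $(a,k)$ | D | $(x',y',e')$ with $\lvert k(x')-k(y')\rvert>e'$ |

These observations are functions of the hidden state. An actual observer must infer $k(x')$ from experiments on $x'$, which in turn require inferences about the successors of $x'$. So the question that motivated bisimilarity returns in quantitative form: *how many experiments does it take to observe a distance of $\varepsilon$?*

### B. The Cost of Observing the Metric

We consider four tasks, each to be solved with probability at least $2/3$.

1. **Distinguishing.** A process with at most $n$ states is known, and $d(x,y)\ge\varepsilon$. Decide whether the box is in state $x$ or in state $y$.
2. **Conformance.** A specification with at most $n$ states is known, and the box is an arbitrary process. Accept if their distance is $0$, and reject if it is at least $\varepsilon$.
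3. **Estimation.** Given two boxes from an unknown process with at most $n$ states, estimate their distance to within $\varepsilon$.
4. **Learning.** Given one such box, output a process with at most $n$ states whose initial state is within distance $\varepsilon$ of the box.

The action set $\Sigma$ and the discount $\gamma\in(0,1)$ are fixed, and implicit constants may depend on them. We write $\log$ for $\log_2$ and put
$$h=\frac{\log(1/\varepsilon)}{\log(1/\gamma)} .$$
Terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $\varepsilon\in(0,1)$. Sampling a full tree of experiments to depth about $h$ costs $(n/\varepsilon)^{O(h)}$. The true cost is much smaller, but it is not polynomial.

**Theorem I.1.** *Each of the four tasks can be solved with*
$$n^{O(1)}\,(\log n)^{(1+o(1))h}$$
*experiments. If $h\le\sqrt n/2$, each requires*
$$(\log n)^{(1-o(1))h-O(\log^* n)}$$
*experiments in the worst case, even with a single action.*

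In particular, for $\varepsilon=1/n$ all four tasks have complexity
$$n^{(1+o(1))\,\log\log n/\log(1/\gamma)}.$$

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$.

**Theorem I.2.** *With no bound on the number of states, the worst-case cost of each task lies between $\mathrm{tow}(h-O(1))$ and $\mathrm{tow}(h+O(\log^*(1/\varepsilon)))$ as $\varepsilon\to0$.*

### C. Contributions

The main contributions are Theorems I.1 and I.2. Their lower bounds hold in a strong form: below the stated cost, every adaptive observer sees *exactly* the same distribution from the two states. We also prove the following.

- Modal formulas that witness a distance $\varepsilon$ can need size $\mathrm{tow}(h-O(1))$, even with shared subformulas and arbitrary nonexpansive connectives (Cor. V.3).
- Without a discount, constant distances can require $2^{n^{\Omega(1)}}$ experiments (Cor. V.4).
- If two competing advisers play a version of Table I on the box, then $\Theta(\varepsilon^{-2})$ experiments are necessary and sufficient for distinguishing, whatever the state space (Thm. VI.2).

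### D. Related Work

Testing with copying goes back to Abramsky [7] and to Larsen and Skou [2]. Van Breugel, Mislove, Ouaknine and Worrell [4] simplified the tests and extended the characterization to continuous state spaces. These are the closest earlier results. They show that a distinguishing test exists, but do not determine its cost in terms of the distance. The game in Table I descends from [5], and a related game appears in [6].

Sampling has been used for approximate bisimulation when states are visible, for example in [8]. With hidden states, Liu and Moitra [9] learn the trace distribution from conditional queries. Traces do not determine the bisimulation distance.

Several of our tools are borrowed. The estimator in §III uses the multilevel Monte Carlo method [10], which has been applied recursively to nested expectations in [11], [12]. We need a vector-valued version with explicit dependence on the dimension, and we prove one. The lower bound uses Shamir's secret sharing [13], composed recursively as in [14]. The use of competing advisers comes from refereed games [15], and the search for representative states follows the pattern of Angluin's algorithm [16].

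### E. Organization

§II defines the metric and the experiments. In §III we turn Spoiler's moves into *cascades* of observations and evaluate them on a black box. §IV gives the algorithms, §V the lower bounds, and §VI the refereed game. Three proofs are deferred to the Appendix.

## II. Preliminaries

### A. The Bisimulation Metric

A *process* is a coalgebra $c\colon X\to(\mathcal D_{\le1}X)^\Sigma$, where $\Sigma$ is finite and $\mathcal D_{\le1}X$ is the set of countably supported subdistributions on $X$. Put $E_{x,a}[k]=\sum_z c(x)(a)(z)\,k(z)$.

**Definition II.1 (bisimulation metric).** The pseudometric $d$ is the pointwise least $1$-bounded solution of
$$d(x,y)=\gamma\max_{a\in\Sigma}\ \sup_k\ \bigl|E_{x,a}[k]-E_{y,a}[k]\bigr|, \tag{1}$$
where $k$ ranges over the nonexpansive maps $(X,d)\to[0,1]$.

This is the codensity bisimilarity of [1] with one discounted expectation modality per action. States of different processes are compared in the disjoint union.

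Throughout, $\|\cdot\|$ is the maximum norm. A *connective* is a nonexpansive map $\mathbb R^D\to[0,1]$. For subdistributions $\mu,\nu$ on $\mathbb R^D$, write $\mu\varphi$ for the integral of $\varphi$, and let
$$\mathcal K(\mu,\nu)=\sup\{|\mu\varphi-\nu\varphi| : \varphi\text{ a connective}\}.$$

We need an approximate form of McShane's extension formula.

**Lemma II.2.** *Let $v\colon X\to\mathbb R^D$, $k\colon X\to[0,1]$ and $b\colon X\to[0,\infty)$ satisfy*
$$|k(x)-k(y)|\le\|v(x)-v(y)\|+b(x)+b(y)\quad\text{for all }x,y.$$
*Then $|\varphi\circ v-k|\le b$ for some connective $\varphi$.*

*Proof.* Take $\varphi(\xi)=\min\bigl(1,\inf_y(k(y)+b(y)+\|\xi-v(y)\|)\bigr)$. The choice $y=x$ gives $\varphi(v(x))\le k(x)+b(x)$. The hypothesis gives $\varphi(v(x))\ge k(x)-b(x)$. ∎

### B. Experiments

**Definition II.3 (tester).** A *token* is a handle to a hidden state. An *experiment* applies an action $a$ to a token in some state $z$. With probability $c(z)(a)(z')$ it returns a new token in state $z'$, called a *child*. With the remaining probability it reports a refusal. The old token remains available, and each experiment uses fresh randomness.

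A *tester* is an adaptive randomized procedure that starts with one token per box. It sees only which experiments are refused. Its *cost* is the maximum number of experiments that it performs.

We use McDiarmid's inequality [17]. If changing one of $N$ independent variables changes a function of them by at most $s/N$, then the function exceeds its mean by $\delta$ with probability at most $e^{-2N\delta^2/s^2}$. For averages this is Hoeffding's inequality.

We also use the following fact. For a subdistribution $\mu$ on at most $n$ points, the empirical subdistribution $\bar\mu$ of $N$ trials satisfies
$$\mathbb E\|\bar\mu-\mu\|_1\le\sum_z\sqrt{\mu(z)/N}\le\sqrt{n/N}. \tag{2}$$

## III. Cascades of Observations

### A. Cascades

**Definition III.1 (cascade).** A *cascade* of width $D$ is a sequence $(C_t)_{t\ge0}$ of lists of length at most $D$. An entry $\alpha\in C_t$ consists of an action $a_\alpha$ and a connective $\varphi_\alpha\colon\mathbb R^{C_{t+1}}\to[0,1]$. On any process, the cascade defines maps $v_t\colon X\to[0,1]^{C_t}$ by
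$$v_t(z)_\alpha=\gamma\,E_{z,a_\alpha}[\varphi_\alpha\circ v_{t+1}]. \tag{3}$$
It is *stationary* if all the $C_t$ are equal, in which case we write $v$ for $v_t$.

System (3) is a contraction, so it has a unique solution, obtained by iteration from $0$. By (1), every iterate is nonexpansive. Hence
$$\|v_t(x)-v_t(y)\|\le d(x,y). \tag{4}$$

An optimal positional strategy for Spoiler yields a cascade that attains equality.

**Lemma III.2.** *For each process $S$ with at most $n$ states there is a stationary cascade of width $n^2$ such that $\|v(x)-v(y)\|=d(x,y)$ on $S$.*

*Proof.* For each pair $\alpha=(x,y)$, choose $(a_\alpha,k_\alpha)$ attaining (1). This is possible by compactness. Put $v(z)_\alpha=\gamma E_{z,a_\alpha}[k_\alpha]$. Then $v$ is isometric. Lemma II.2 with $b=0$ gives connectives with $k_\alpha=\varphi_\alpha\circ v$, so $v$ solves (3). ∎

### B. Evaluating a Cascade on a Black Box

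For a random vector $V$, write $\|V\|_{L^2}=(\mathbb E\|V\|^2)^{1/2}$. The next lemma is a standard form of Nemirovski's inequality. A proof is in the Appendix.

**Lemma III.3.** *Let $\bar V$ be the average of $M$ independent copies of a bounded random vector $V\in\mathbb R^D$, and let $\kappa^2=8(1+\ln 2D)$. Then $\|\bar V-\mathbb EV\|_{L^2}\le\kappa\|V\|_{L^2}/\sqrt M$.*

**Theorem III.4 (evaluation).** *Let $\eta\in(0,1]$ satisfy $\theta:=\gamma(1+\eta)<1$. Given a cascade of width $D$, let*
$$\Lambda=\frac{192\,|\Sigma|^2\kappa^2}{\eta^2\gamma^2}.$$
*For all $t,j\ge0$ there is a tester of cost at most $\Lambda^j$ with the following property. On a token in any state $z$ of any process, it returns $\hat v_{t,j}\in[0,1]^{C_t}$ with*
$$\|\hat v_{t,j}-v_t(z)\|_{L^2}\le\theta^j .$$

*Proof.* We use induction on $j$, for all $t$ at once. Take $\hat v_{t,0}=0$. Suppose that the testers are defined up to index $j$.

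Let $w_t=(\varphi_\alpha\circ v_{t+1})_{\alpha\in C_t}$. Define $\hat w_{t,0}=0$, and $\hat w_{t,l}=(\varphi_\alpha(\hat v_{t+1,l}))_\alpha$ for $1\le l\le j$. At every state, $\hat w_{t,l}$ estimates $w_t$ with $L^2$ error at most $\theta^l$.

For $1\le l\le j$, sample a vector $\Delta_l\in\mathbb R^{C_t}$ as follows. Apply each action once to the given token. On each child, run both $\hat w_{t,l}$ and $\hat w_{t,l-1}$. Coordinate $\alpha$ of $\Delta_l$ is $(\hat w_{t,l}-\hat w_{t,l-1})_\alpha$ as computed on the $a_\alpha$-child, or $0$ if $a_\alpha$ was refused. Both estimates concern the same hidden state, so
$$\|\Delta_l\|_{L^2}\le2\sqrt{|\Sigma|}\;\theta^{l-1}.$$

Put $B=4/\gamma^2$ and $M_i=\lceil4|\Sigma|\kappa^2\eta^{-2}B^{i+1}\rceil$. Let $\bar\Delta_l$ be the average of $M_{j-l}$ independent samples of $\Delta_l$. Define $\hat v_{t,j+1}$ to be $\gamma\sum_{l=1}^j\bar\Delta_l$, with each coordinate clipped to $[0,1]$.

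*Error.* The expectations telescope. Coordinate $\alpha$ of $\sum_l\mathbb E\Delta_l$ is the mean of $(\hat w_{t,j})_\alpha$ on an $a_\alpha$-child, with refusals counting as $0$. This is within $\theta^j$ of $E_{z,a_\alpha}[\varphi_\alpha\circ v_{t+1}]$.

For the fluctuation, put $i=j-l$. By Lemma III.3 and $\theta\ge\gamma$,
$$\|\bar\Delta_l-\mathbb E\Delta_l\|_{L^2}\le\frac{2\kappa\sqrt{|\Sigma|}\,\theta^{j-i-1}}{\sqrt{M_i}}\le\eta\,\theta^j\,2^{-(i+1)}.$$
Clipping does not increase the error. The total error is therefore at most $\gamma(\theta^j+\eta\theta^j)=\theta^{j+1}$.

*Cost.* A sample of $\Delta_l$ costs at most $3|\Sigma|\Lambda^l$. We have $M_i\le8|\Sigma|\kappa^2\eta^{-2}B^{i+1}$ and $\Lambda\ge2B$. So the total cost is at most
$$3|\Sigma|\sum_{i\ge0}M_i\Lambda^{j-i}\le48|\Sigma|^2\kappa^2\eta^{-2}B\,\Lambda^j=\Lambda^{j+1}.\qquad∎$$

**Corollary III.5.** *A cascade of width $|\Sigma|n^2$ can be evaluated with $L^2$ error $\delta=\Omega(\varepsilon)$ at cost*
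$$Q=(\log n)^{(1+o(1))h+O(1)}.$$

*Proof.* Take $\eta=1/\log\log n$ and $j=\lceil\log(1/\delta)/\log(1/\theta)\rceil$. Then $\Lambda=(\log n)^{1+o(1)}$ and $j\le(1+o(1))h+O(1)$. ∎

### C. Measuring One Transition

Let $v$ be a level of a known cascade, and let $\mu_{z,a}$ be the image of $c(z)(a)$ under $v$.

To *measure* a token $p$ under an action $a$, apply $a$ to it $N$ times and estimate $v$ on each child with $L^2$ error at most $\delta$. Let $\hat\mu_{p,a}$ put mass $1/N$ on each estimate.

**Lemma III.6.** *Let $p$ be in state $z$, and let $N\ge(n+5\ln(2/\beta))/\delta^2$. Each of the following fails with probability at most $\beta$.*

1. *For a connective $\varphi$ fixed in advance, $|\hat\mu_{p,a}\varphi-\mu_{z,a}\varphi|\le2\delta$.*
2. *If $\mu_{z,a}$ is supported on at most $n$ points, then $\mathcal K(\hat\mu_{p,a},\mu_{z,a})\le3\delta$.*

The proof is in the Appendix.

## IV. Testing and Learning

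This section proves the upper bounds in Theorem I.1. Factors polynomial in $1/\varepsilon$ are harmless, since they are $2^{O(h)}=(\log n)^{o(h)}$.

### A. Distinguishing

Take the cascade of Lemma III.2, so that $\|v(x)-v(y)\|\ge\varepsilon$. Estimate $v$ on the box with $L^2$ error $\varepsilon/4$, and answer according to the nearer of $v(x)$ and $v(y)$. By Chebyshev's inequality, the answer is correct with probability at least $3/4$. The cost is $Q$.

### B. Random Exploration

The next two testers share the parameters
$$\delta=\frac{(1-\gamma)\varepsilon}{45},\quad H=\Bigl\lceil\frac{\log(1/\delta)}{\log(1/\gamma)}\Bigr\rceil,\quad R=\Bigl\lceil\frac{12nH|\Sigma|^H}{\delta}\Bigr\rceil,\quad\beta=\frac1{24nRH|\Sigma|},$$
and use the least $N$ allowed by Lemma III.6. Thus $\gamma^H\le\delta$, and $R$ and $N$ are polynomial in $n/\varepsilon$.

To *explore* a token in state $z$, perform $R$ independent walks from it. Each walk applies uniformly random actions and stops after $H-1$ steps or at a refusal. Let $\pi^z_t$ be the subdistribution of the state after $t$ steps.

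Suppose that nonnegative functions $b_t$, sets $U_t$ and constants $s,s'\ge0$ satisfy
$$b_t(x)\le s+s'\mathbf 1_{U_t}(x)+\gamma\max_aE_{x,a}[b_{t+1}]\qquad(t<H).$$
Unrolling this, and bounding $\max_a$ by $\sum_a$ in the indicator terms only, gives
$$b_0(z)\le\frac{s}{1-\gamma}+s'\sum_{t<H}|\Sigma|^t\pi^z_t(U_t)+\gamma^H\sup b_H. \tag{5}$$

### C. Conformance

Let $S$ be the specification, with initial state $x_0$, and let the box be in state $z_0$. Interpret the stationary cascade of $S$ from Lemma III.2 on the disjoint union of $S$ and the implementation.

The tester explores the box and measures every visited token under every action. It accepts if each visited token $p$ has some $x\in S$ with
$$\max_a\mathcal K(\hat\mu_{p,a},\mu_{x,a})\le3\delta,$$
where for the initial token $x$ must be $x_0$. The cost is $(n/\varepsilon)^{O(1)}Q$.

**Theorem IV.1.** *This tester solves the conformance task.*

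*Proof.* Suppose that $d(z_0,x_0)=0$. Applying (1) repeatedly with $k=d(\cdot,S)$ shows that each reachable state $z$ is at distance $0$ from some $x\in S$. Then $v(z)=v(x)$ and $\mathcal K(\mu_{z,a},\mu_{x,a})=0$. In particular $\mu_{z,a}$ is supported on $v(S)$. By Lemma III.6(2), the tester accepts with probability at least $11/12$.

For soundness, define the *defect*
$$g(z,x)=\max_a\mathcal K(\mu_{z,a},\mu_{x,a}).$$
Let $z^*\in S$ minimize $g(z,\cdot)$. Put $g(z)=g(z,z^*)$ and $f(z)=d(z,z^*)+g(z)\le2$. By (3), $\|v(z)-v(z^*)\|\le g(z)$.

Let $k$ be nonexpansive. Since $v$ is isometric on $S$, some connective $\varphi$ satisfies $\varphi\circ v=k$ on $S$. Comparing each state $z$ with $z^*$ gives $|k-\varphi\circ v|\le f$ everywhere. Hence (1) yields, for $x\in S$,
$$d(z,x)\le\gamma\bigl(g(z,x)+\max_aE_{z,a}[f]\bigr). \tag{6}$$
Let $U=\{z:g(z)>5\delta\}$. Taking $x=z^*$ in (6) gives
$$f(z)\le10\delta+2\cdot\mathbf 1_U(z)+\gamma\max_aE_{z,a}[f].$$

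If $g(z_0,x_0)\le5\delta$ and $\sum_{t<H}|\Sigma|^t\pi^{z_0}_t(U)\le\delta$, then (6) followed by the unrolling (5) gives
$$d(z_0,x_0)\le\frac{10\delta}{1-\gamma}+4\delta<\varepsilon.$$
So when $d(z_0,x_0)\ge\varepsilon$, either $g(z_0,x_0)>5\delta$ or some $\pi^{z_0}_t(U)$ exceeds $\delta/(H|\Sigma|^H)$. In the second case, the exploration visits $U$ with probability at least $1-e^{-12}$.

Condition on the exploration. For each visited token, in state $z$ say, and each $x\in S$ with $g(z,x)>5\delta$, fix an action and a connective that witness this inequality. By Lemma III.6(1), with probability at least $11/12$ all the corresponding measured gaps exceed $3\delta$. In either case, then, the tester rejects with probability above $2/3$. ∎

### D. Estimation

The process is now unknown, so the tester has to discover Spoiler's moves. Let the boxes be in states $x_0$ and $y_0$. Explore both. Let $P_t$ be the set of tokens obtained after $t$ steps, and $X_t$ the set of their hidden states.

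Build a cascade backwards, starting with $C_t$ empty for $t\ge H$. For $t=H-1,\dots,0$, do the following.

1. Measure each $p\in P_t$ under each action, with respect to $v_{t+1}$.
2. Go through all triples $(p,q,a)\in P_t^2\times\Sigma$. If $C_t$ does not yet contain an entry $(a,\varphi)$ with
$$|\hat\mu_{p,a}\varphi-\hat\mu_{q,a}\varphi|\ge\mathcal K(\hat\mu_{p,a},\hat\mu_{q,a})-24\delta,$$
append an entry that attains $\mathcal K(\hat\mu_{p,a},\hat\mu_{q,a})$.
3. Abort if $C_t$ has more than $|\Sigma|n^2$ entries.

The connective in step 2 is found by a linear program on the sample points, and extended by Lemma II.2. The output is
$$\hat d=\gamma\max_a\mathcal K(\hat\mu_{p_0,a},\hat\mu_{q_0,a}),$$
where $p_0,q_0$ are the initial tokens. The cost is $(n/\varepsilon)^{O(1)}Q$.

**Theorem IV.2.** *With probability at least $5/6$, $|\hat d-d(x_0,y_0)|\le\varepsilon$.*

*Proof.* Put $\pi_t=\pi_t^{x_0}+\pi_t^{y_0}$. A state $z$ is missing from $X_t$ with probability at most $e^{-R\pi_t(z)}$. Since $ue^{-Ru}\le1/R$, we get $\mathbb E\,\pi_t(X\setminus X_t)\le n/R$. By Markov's inequality, with probability at least $11/12$,
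$$\sum_{t<H}|\Sigma|^t\pi_t(X\setminus X_t)\le\delta. \tag{7}$$
Apply Lemma III.6(2) at each stage, conditionally on the earlier stages. With probability at least $11/12$, every measurement has $\mathcal K$-error at most $3\delta$. Assume both events. Then, for every connective, the measured gap between two tokens is within $6\delta$ of the true gap.

*The tester does not abort.* Suppose that $(p,q,a)$ and $(p',q',a)$ have the same hidden states. Their measured gaps differ by at most $12\delta$ for every connective. So a maximizer for the first triple is within $24\delta$ of optimal for the second. Each element of $X^2\times\Sigma$ therefore causes at most one insertion.

*The cascade is nearly isometric.* Let
$$G_t(x,y)=\gamma\max_a\mathcal K(\mu_{x,a},\mu_{y,a}),$$
where the images are taken under $v_{t+1}$. By (1), (3) and (4),
$$\|v_t(x)-v_t(y)\|\le G_t(x,y)\le d(x,y). \tag{8}$$
For $x,y\in X_t$, step 2 ensures that
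$$G_t(x,y)\le\|v_t(x)-v_t(y)\|+36\delta. \tag{9}$$
Define $b_H=1$ and
$$b_t(x)=18\delta+\mathbf 1_{X\setminus X_t}(x)+\gamma\max_aE_{x,a}[b_{t+1}].$$
We show by downward induction that, for all $x,y$,
$$d(x,y)\le\|v_t(x)-v_t(y)\|+b_t(x)+b_t(y). \tag{10}$$

If $t=H$, or if $x$ or $y$ lies outside $X_t$, this follows from $d\le1$. Otherwise let $k$ be nonexpansive. The induction hypothesis and Lemma II.2 give a connective $\varphi$ with $|\varphi\circ v_{t+1}-k|\le b_{t+1}$. Hence
$$\gamma\,|E_{x,a}[k]-E_{y,a}[k]|\le G_t(x,y)+\gamma E_{x,a}[b_{t+1}]+\gamma E_{y,a}[b_{t+1}].$$
Together with (9) and (1), this proves (10).

Finally, (5) and (7) give $b_0(x_0)+b_0(y_0)\le36\delta/(1-\gamma)+3\delta$. By (8) and (10), $G_0(x_0,y_0)$ is within this amount of $d(x_0,y_0)$. Also $|\hat d-G_0(x_0,y_0)|\le6\delta$. The total error is at most $45\delta/(1-\gamma)=\varepsilon$. ∎

### E. Learning

**Theorem IV.3.** *The learning task can be solved at cost $(n/\varepsilon)^{O(1)}Q$.*

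*Proof.* For this proof, put $\delta=(1-\gamma)\varepsilon/4$ and $N=\lceil(n+2\ln(6n|\Sigma|))/\delta^2\rceil$.

Keep a list of *representative* tokens, starting with the given one. For each representative and each action, perform $N$ experiments. Estimate the distance from each child to each current representative to within $\delta$, using Theorem IV.2. If some estimate is at most $\delta$, assign the child to that representative. Otherwise make the child a new representative, assigned to itself. Abort if there are more than $n$ representatives.

There are at most $n^2|\Sigma|N$ estimates. By taking medians of $O(\log(n/\varepsilon))$ repetitions, we make all of them accurate with probability at least $5/6$. In that event distinct representatives have distinct hidden states, so the procedure does not abort. Moreover, each child is within $2\delta$ of its representative.

By (2) and McDiarmid's inequality, with probability at least $5/6$ the hidden outcomes of every batch of $N$ experiments have empirical $\ell_1$ error at most $2\delta$.

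Output the process whose states are the representatives. Each $a$-child of $p$ contributes mass $1/N$ to an $a$-transition from $p$ to that child's representative.

Let $z_p$ be the hidden state of $p$, and let $e=\max_pd(z_p,p)$. On the two good events, every nonexpansive $k$ satisfies
$$|E_{z_p,a}[k]-E_{p,a}[k]|\le2\delta+2\delta+e.$$
So $e\le\gamma(4\delta+e)$, which gives $e\le\varepsilon$. ∎

## V. Lower Bounds

### A. A Chain That Shares a Secret

We use a single action. Take prime powers $q_1,\dots,q_H$ and positive integers $r_1,\dots,r_H$ such that
$$2r_j<q_j\quad(j\le H),\qquad q_{j+1}^2\le q_j^{r_j}\quad(j<H).$$

**Definition V.1 (secret-sharing chain).** The chain has levels $L_0,\dots,L_H$, two initial states $x,y$, and a state $\bot$ that always refuses. Every state in a level has a *secret*.

- $L_0=\{1,\dots,q_1^2\}$, and each such state is its own secret. State $\ell$ moves to $\bot$ with probability $\ell/q_1^2$ and otherwise refuses.
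- For $j\ge1$, $L_j$ is the set of polynomials over $\mathbb F_{q_j}$ of degree less than $2r_j$. The secret of a polynomial is its list of coefficients in degrees $r_j,\dots,2r_j-1$.
- Fix an injection $\iota_j$ from $\mathbb F_{q_j}^2$ to the secrets of level $j-1$. A state $p\in L_j$ draws $i\in\mathbb F_{q_j}$ uniformly, and moves to a uniformly random state of $L_{j-1}$ with secret $\iota_j(i,p(i))$.
- Fix two different secrets of level $H$. The state $x$ moves to a uniformly random state of $L_H$ with the first secret, and $y$ does the same with the second.

Distinct polynomials disagree at most points, which keeps the distance large. On the other hand, $r_j$ evaluations reveal nothing about the secret.

**Proposition V.2.** *For every $\gamma\in(0,1]$,*
$$d(x,y)\ge\frac{\gamma^{H+2}}{q_1^2}\prod_{j=1}^H\Bigl(1-\frac{2r_j}{q_j}\Bigr).$$
*Every tester of cost less than $\prod_{j=1}^H(r_j+1)$ has the same distribution of transcripts on $x$ as on $y$.*

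*Proof.* *Distance.* Let $e_j$ be the least distance between distinct states of $L_j$. The observation $k=1$ gives $e_0\ge\gamma/q_1^2$.

Let $p\ne p'$ be in $L_j$, and let $S$ be the set of successors of $p$. The map $k=\min(e_{j-1},d(\cdot,S))$ is nonexpansive. It vanishes on $S$ and equals $e_{j-1}$ on $L_{j-1}\setminus S$. A successor of $p'$ lies in $S$ only if the chosen point $i$ satisfies $p(i)=p'(i)$, and there are fewer than $2r_j$ such points. Hence
$$e_j\ge\gamma(1-2r_j/q_j)\,e_{j-1}.$$
The successors of $x$ and $y$ are disjoint, so the same argument gives $d(x,y)\ge\gamma e_H$.

*Indistinguishability.* Put $T_j=\prod_{l=1}^j(r_l+1)$, with $T_0=1$. Consider a fixed finite tree of tokens whose root is a uniformly random state of $L_j$ with secret $s$. We claim that if the tree has fewer than $T_j$ nodes in level $0$, then the joint law of their states does not depend on $s$.

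For $j=0$ there is no such tree. Let $j\ge1$. Call a child of the root *heavy* if its subtree has at least $T_{j-1}$ nodes in level $0$. At most $r_j$ children are heavy.

Given the secrets of the children, their subtrees are independent, and each child is uniform among the states with its secret. By induction, the level-$0$ states under a child that is not heavy have a law that does not depend on that child's secret. It therefore suffices to show that the joint law of the heavy children's secrets does not depend on $s$.

These secrets encode at most $r_j$ pairs $(i,p(i))$, where $p$ is the root. Condition on the points $i$, which are independent of $p$. The lowest $r_j$ coefficients of $p$ are independent and uniform. By interpolation, the values of $p$ at the distinct points are independent and uniform, whatever $s$ is. This proves the claim.

Now fix the random seed of an adaptive tester, and a transcript consistent with it. The transcript specifies a tree of experiments and their outcomes. Its probability is the probability that this fixed tree produces those outcomes. Only experiments on $L_0$ have random visible outcomes, and their law is determined by the level-$0$ states.

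The subtrees below the initial token are independent, and each has fewer than $T_H$ nodes in level $0$. By the claim, the transcript is equally likely from $x$ and from $y$. ∎

### B. Choice of Parameters

If $d(x,y)\ge3\varepsilon$, a solution to any of the four tasks distinguishes $x$ from $y$. For conformance, use $x$ as the specification. For estimation, compare the box with a simulated copy of $x$. For learning, choose whichever of $x$ and $y$ is nearer to the output.

Given an integer $m\ge5$, or $m=\infty$, define
$$m_1=5,\qquad m_{j+1}=\min(m,2^{m_j-2}),\qquad q_j=2^{m_j},\qquad r_j=\lfloor q_j/m_j\rfloor.$$
These parameters are admissible, because $2r_j/q_j\le2/m_j<1$ and $2m_{j+1}\le q_j/2\le m_jr_j$. Also $|L_j|\le2^{2q_j}$ for $j\ge1$.

For $m=\infty$ the sequence $m_j$ is $5,8,64,2^{62},\dots$. It satisfies $m_j\ge\mathrm{tow}(j)+3$ and $\prod_j(1-2/m_j)>1/4$. For finite $m$ it is the same sequence truncated at $m$. Proposition V.2 thus gives
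$$d(x,y)\ge2^{-12}\,\gamma^{H+2}\,(1-2/m)^H. \tag{11}$$

*Proof of the lower bound in Theorem I.1.* Take $m=\lfloor\log\log n\rfloor-2$, so that $|L_j|\le\sqrt n$. Let $H$ be the largest integer for which the right side of (11) is at least $3\varepsilon$. Then
$$(1-o(1))h-O(1)\le H\le h.$$
If $H<1$ there is nothing to prove. Otherwise the chain has at most $1027+H\sqrt n\le n$ states. For $j\ge\log^*n$ we have $m_j=m$, and so
$$r_j+1>\frac{\log n}{8\log\log n}.$$
Proposition V.2 gives the stated bound. ∎

*Proof of the lower bound in Theorem I.2.* Take $m=\infty$. Then (11) is at least $3\varepsilon$ for some $H=h-O(1)$, and $r_H+1>2^{m_H}/m_H\ge m_H\ge\mathrm{tow}(H)$. ∎

The upper bound in Theorem I.2 is proved in the Appendix.

### C. Consequences for Logic and for the Undiscounted Metric

Consider the formulas
$$\psi::=\varphi(\langle a_1\rangle\psi_1,\dots,\langle a_l\rangle\psi_l)\qquad(l\ge0),$$
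where $\varphi$ is any connective and $(\langle a\rangle\psi)(z)=\gamma E_{z,a}[\psi]$. They include the logic of [3], which characterizes $d$.

**Corollary V.3.** *There are states $x,y$ of a finite chain with $d(x,y)\ge\varepsilon$ such that every formula with $|\psi(x)-\psi(y)|\ge\varepsilon/2$ has at least $\mathrm{tow}(h-O(1))$ distinct modal subformulas.*

*Proof.* The $s$ modal subformulas of $\psi$ form a stationary cascade of width $s$, and $\psi$ is a connective applied to it. Theorem III.4, with constant $\eta$, then distinguishes $x$ from $y$ at cost $(2+\log s)^{O(h)}$. Compare this with the lower bound in Theorem I.2. ∎

**Corollary V.4.** *For $\gamma=1$, distinguishing two states at distance at least $2^{-11}$ in an $n$-state chain can require $2^{\Omega(n^{1/7})}$ experiments.*

*Proof.* Let $q$ be the largest power of two with $q^7\le n$. Take $q_j=\min(q,2^{j+4})$, $r_j=3$ and $H=\lfloor q/48\rfloor$. Then $\sum_j2r_j/q_j\le1/2$, and there are at most $1027+Hq^6\le n$ states. Proposition V.2 gives distance at least $2^{-11}$ and cost at least $4^H$. ∎

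## VI. Refereed Codensity Games

A tester pays for inspecting many children at every level. A play of the game in Table I follows only one pair of successors. This saving survives when the game is played on a black box.

**Definition VI.1 (refereed test).** A process, possibly infinite, is known, and the box is in state $x$ or in state $y$. The tester may question two advisers, one arguing for each state. Both see the hidden states. The adviser for the true state follows the protocol, and the other may behave arbitrarily.

**Theorem VI.2.** *If $d(x,y)\ge\varepsilon$, a refereed test of cost $O(\varepsilon^{-2})$ identifies the state with probability at least $2/3$. This is optimal in the worst case.*

*Proof.* Put
$$\lambda=\gamma^{-1/2},\qquad e_t=\lambda^t\varepsilon/2,\qquad s_t=(\lambda^2-\lambda)e_t/2.$$
In round $t\ge0$ the tester holds a token. The advisers claim states $x_t$ and $y_t$ for it, with $d(x_t,y_t)>e_t$. Initially these are $x$ and $y$.

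1. The tester makes a move for Spoiler. By (1), it can choose an action $a$ and a nonexpansive $k$ with $|E_{x_t,a}[k]-E_{y_t,a}[k]|>\lambda^2e_t$.
2. It applies $a$ to the token $\lceil(t+2)/s_t^2\rceil$ times. Each adviser is asked for the state of every child.
3. For each adviser, it averages $k$ over that adviser's answers, counting refusals as $0$. If an average is more than $s_t$ from the expectation at the state that this adviser claims for the token, that adviser loses and the test ends. If both fail, either may be declared the loser.
4. Otherwise the two averages differ by more than $\lambda^2e_t-2s_t=e_{t+1}$. So some child has claimed states with $|k(x_{t+1})-k(y_{t+1})|>e_{t+1}$. This is a move for Duplicator in Table I, and play continues on that child.

The invariant holds because $k$ is nonexpansive. Since $d\le1$, an adviser loses within $O(h+1)$ rounds. By Hoeffding's inequality, the truthful adviser fails with probability at most $\sum_t2e^{-2(t+2)}<1/3$. The cost is $O\bigl(\varepsilon^{-2}\sum_t(t+2)\gamma^t\bigr)=O(\varepsilon^{-2})$.

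For the lower bound, let $\varepsilon\le\gamma/4$. Let $x$ and $y$ move to a dead state with probabilities $1/2$ and $1/2+\varepsilon/\gamma$, and refuse otherwise. Their distance is $\varepsilon$. The dishonest adviser can answer exactly as it would if it were honest and had seen the same outcomes. The tester must then distinguish two coins unaided, which takes $\Omega(\varepsilon^{-2})$ tosses. ∎

## VII. Conclusions and Future Work

Finite probabilistic processes can be tested and learned up to discounted bisimulation distance with an almost polynomial number of experiments. The $\log\log n$ in the exponent is necessary, and Theorem I.1 gives its exact coefficient. On unbounded state spaces, tests and formulas need non-elementary size, while the refereed game stays quadratic in $1/\varepsilon$.

Three questions remain open here. We have not optimized the factor $n^{O(1)}$. The bounds of Theorem I.1 are not shown to match when $h>\sqrt n/2$. Finally, our conformance tester separates distance $0$ from distance $\varepsilon$, and we do not know the cost of estimating the distance from a finite specification to an implementation of unbounded size.

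## References

[1] Y. Komorida, S. Katsumata, N. Hu, B. Klin and I. Hasuo, "Codensity games for bisimilarity," *LICS*, 2019.

[2] K. G. Larsen and A. Skou, "Bisimulation through probabilistic testing," *Inf. Comput.* 94, 1991.

[3] J. Desharnais, V. Gupta, R. Jagadeesan and P. Panangaden, "Metrics for labelled Markov processes," *Theor. Comput. Sci.* 318, 2004.

[4] F. van Breugel, M. Mislove, J. Ouaknine and J. Worrell, "Domain theory, testing and simulation for labelled Markov processes," *Theor. Comput. Sci.* 333, 2005.

[5] N. Fijalkow, B. Klin and P. Panangaden, "Expressiveness of probabilistic modal logics, revisited," *ICALP*, 2017.

[6] B. König and C. Mika-Michalski, "(Metric) bisimulation games and real-valued modal logics for coalgebras," *CONCUR*, 2018.

[7] S. Abramsky, "Observation equivalence as a testing equivalence," *Theor. Comput. Sci.* 53, 1987.

[8] S. Kiefer and Q. Tang, "Approximate bisimulation minimisation," arXiv:2110.00326.

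[9] A. Liu and A. Moitra, "Model stealing for any low-rank language model," *STOC*, 2025.

[10] M. B. Giles, "Multilevel Monte Carlo path simulation," *Oper. Res.* 56, 2008.

[11] C. Beck, A. Jentzen and T. Kruse, "Nonlinear Monte Carlo methods with polynomial runtime for high-dimensional iterated nested expectations," arXiv:2009.13989.

[12] Y. Syed and G. Wang, "Optimal randomized multilevel Monte Carlo for repeatedly nested expectations," arXiv:2301.04095.

[13] A. Shamir, "How to share a secret," *Commun. ACM* 22, 1979.

[14] J. Benaloh and J. Leichter, "Generalized secret sharing and monotone functions," *CRYPTO*, 1988.

[15] U. Feige and J. Kilian, "Making games short," *STOC*, 1997.

[16] D. Angluin, "Learning regular sets from queries and counterexamples," *Inf. Comput.* 75, 1987.

[17] C. McDiarmid, "On the method of bounded differences," *Surveys in Combinatorics*, 1989.

## Appendix: Omitted Proofs

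### A. Proof of Lemma III.3

Let $V_1,\dots,V_M$ be the copies, and let $\sigma_1,\dots,\sigma_M$ be independent uniform signs. Symmetrization gives
$$\|\bar V-\mathbb EV\|_{L^2}\le\frac2M\Bigl\|\sum_i\sigma_iV_i\Bigr\|_{L^2}.$$
Condition on the $V_i$, and put $s=\sum_i\|V_i\|^2$. By Hoeffding's inequality and a union bound over the coordinates,
$$\mathbb E_\sigma\Bigl\|\sum_i\sigma_iV_i\Bigr\|^2\le\int_0^\infty\min\bigl(1,2De^{-u/(2s)}\bigr)\,du=2s(1+\ln2D).$$
The result follows from $\mathbb Es=M\|V\|_{L^2}^2$. ∎

### B. Proof of Lemma III.6

For part 1, $\hat\mu_{p,a}\varphi$ is an average of $N$ independent variables in $[0,1]$, and its mean is within $\delta$ of $\mu_{z,a}\varphi$. Hoeffding's inequality bounds the failure probability by $2e^{-2N\delta^2}\le\beta$.

For part 2, let $\bar\mu$ be the empirical subdistribution of the exact values of $v$ on the children. Let $\xi_i\in[0,1]$ be the norm of the estimation error in trial $i$, with $\xi_i=0$ on a refusal. Then
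$$\mathcal K(\hat\mu_{p,a},\mu_{z,a})\le\|\bar\mu-\mu_{z,a}\|_1+\frac1N\sum_i\xi_i.$$
By (2), the right side has mean at most $2\delta$. Changing one trial changes it by at most $3/N$. So it exceeds $3\delta$ with probability at most $e^{-2N\delta^2/9}\le\beta$. ∎

### C. Proof of the Upper Bound in Theorem I.2

It suffices to learn a finite process within distance $\varepsilon/3$ of an arbitrary box, with probability at least $5/6$. Let $\delta=(1-\gamma)^2\varepsilon/15$, and let $H$ be least with $\gamma^H\le\delta$.

We first construct finite partitions of the state space. The $j$-th has at most $n_j$ classes, each of diameter at most $\rho_j$. Start with $n_0=\rho_0=1$. Given the $j$-th partition, classify each state $z$ by the integers
$$\lfloor c(z)(a)(C)\,n_j/\delta\rfloor,$$
for all actions $a$ and classes $C$. Under each action, two states in the same new class have class masses that differ by at most $\delta$ in total. A nonexpansive map varies by at most $\rho_j$ on each old class. By (1), we may take
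$$\rho_{j+1}=\gamma(\rho_j+\delta),\qquad n_{j+1}=(n_j/\delta+1)^{|\Sigma|n_j}.$$
Thus $\rho_H\le2\delta/(1-\gamma)$.

Put $u_j=\max(n_j,1/\delta,|\Sigma|,5)$. Then $u_{j+1}\le2^{u_j^3}$, and so $4u_{j+1}^3\le2^{4u_j^3}$. It follows that
$$n_H\le\mathrm{tow}\bigl(H+O(\log^*(1/\varepsilon))\bigr).$$

Now sample a full tree of depth $H$, applying each action $N$ times at each internal token. Read the tree as a process in which every child has probability $1/N$ and the leaves refuse everything.

Take $N=\lceil(Cn_HH/\delta)^3\rceil$ for a large constant $C$. There are at most $(2|\Sigma|N)^H$ batches of experiments. By (2), McDiarmid's inequality and a union bound, with probability at least $5/6$ every batch has $\ell_1$ error at most $2\delta$ on the classes of the $H$-th partition.

Let $e_t$ be the largest distance between a tree node of depth $t$ and its hidden state. On this event, $e_H\le1$ and $e_t\le\gamma(\rho_H+2\delta+e_{t+1})$. Hence
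$$e_0\le\frac{\rho_H+2\delta}{1-\gamma}+\gamma^H\le\frac{5\delta}{(1-\gamma)^2}=\frac\varepsilon3.$$
The cost is at most $(2|\Sigma|N)^{H+1}\le\mathrm{tow}\bigl(h+O(\log^*(1/\varepsilon))\bigr)$. ∎
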